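\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osupp}{\operatorname{osupp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[]{The linearized monotonicity method for elastic waves with unknown density and partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a linearized monotonicity test for time harmonic elastic waves that uses one frequency and an arbitrary open part of the boundary. The interior perturbations of the first Lam\'e parameter and of the density may be bounded functions of any sign. Under a mild condition on the shear modulus, the test determines the outer support of its perturbation, even when this set is buried in an unknown density. It also determines the values of the other two parameters outside that set.
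\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
An elastic wave responds to three material parameters at once, and it is hard to tell from the surface of a body which of them is responsible for an anomaly. Eberle-Blick and Pohjola \cite{EP24b} showed that the linearized monotonicity method can single out the inclusions in the shear modulus, provided that the density is constant and that the whole boundary is accessible. In this paper we remove both restrictions, and we recover the remaining parameters outside these inclusions.

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with connected boundary. Let $\Gamma_N\neq\emptyset$ and $\Gamma_D$ be disjoint open subsets of $\p\Omega$ whose closures cover $\p\Omega$. At a fixed frequency $\omega\neq0$, a traction $g\in L^2(\Gamma_N)^3$ produces a displacement $u$ that solves the Navier equation
\begin{equation}\label{eq_bvp}
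\begin{cases}
\nabla\cdot(\mathbb C\hat\nabla u)+\omega^2\rho u=0 &\text{in }\Omega,\\
(\mathbb C\hat\nabla u)\nu=g &\text{on }\Gamma_N,\\
u=0 &\text{on }\Gamma_D.
\end{cases}
\end{equation}
Here $\hat\nabla u$ is the symmetric gradient, $\nu$ is the outer normal, and $\mathbb CA=2\mu A+\lambda\operatorname{tr}(A)I$. By a \emph{medium} we mean a triple $(\lambda,\mu,\rho)$ of bounded measurable functions with positive lower bounds, which equals a fixed constant triple $(\lambda_0,\mu_0,\rho_0)$ near $\p\Omega$, and for which $\omega$ is not a resonance frequency. The data is the Neumann-to-Dirichlet map $\Lambda:g\mapsto u|_{\Gamma_N}$. The sets of interest are
$$
D:=\supp(\lambda-\lambda_0)\cup\supp(\mu-\mu_0)\cup\supp(\rho-\rho_0),\qquad D_\mu:=\osupp(\mu-\mu_0),
$$
where the outer support $\osupp$ is the support together with the cavities that it encloses.

Theorem 6.1 of \cite{EP24b} treats media in which $\lambda$ and $\mu$ jump up and $\rho$ jumps down. Its parts (1) and (2) yield $\osupp(D)$. Its part (3) yields $D_\mu$ when $\rho=\rho_0$ and $\Gamma_N=\p\Omega$.

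\medskip\noindent
Our main result is Theorem \ref{thm_main}. It compares $\Lambda$ with the map $\Lambda_\flat$ of a \emph{reference medium}, that is, a medium of the form $(\lambda^\flat,\mu_0,\rho^\flat)$. Let $\Lambda'_\flat$ be the Fr\'echet derivative at the reference medium, and let $K\subset\Omega$ be compact with connected complement. We prove that
\begin{equation}\label{eq_test}
\alpha\Lambda'_\flat[\chi_K,\chi_K,-\chi_K]\;\le\;\Lambda-\Lambda_\flat\;\le\;-\alpha\Lambda'_\flat[\chi_K,\chi_K,-\chi_K]
\end{equation}
holds for some $\alpha>0$ if and only if the two media coincide outside $K$. No sign or regularity condition is placed on the perturbations of $\lambda$ and $\rho$, and $\Gamma_N$ is arbitrary. We assume that $\mu-\mu_0$ has locally one sign at $\p D_\mu$. When the density is unknown we also assume that $\mu-\mu_0$ does not vanish too fast there, which holds e.g. for a jump across a Lipschitz boundary. The theorem has the following consequences.
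\begin{itemize}
\item The set $\osupp(D)$ is recovered with no definiteness condition on $\lambda-\lambda_0$ and $\rho-\rho_0$.
\item The set $D_\mu$ is recovered from any $\Gamma_N$, with $\lambda$ and $\rho$ both unknown.
\item The functions $\lambda$ and $\rho$ are determined in $\Omega\setminus D_\mu$. In particular, if $\mu=\mu_0$, then bounded measurable $\lambda$ and $\rho$ are determined in all of $\Omega$ by one frequency and an arbitrarily small boundary patch.
\end{itemize}
The last two statements require the reference medium to vary. Some change of the test is unavoidable, since part (3) of \cite[Theorem 6.1]{EP24b} becomes false if one simply drops the assumption $\rho=\rho_0$. See Remark \ref{rem_opaque}.

\medskip\noindent
We next describe related work. The monotonicity method goes back to \cite{TR02,HU13}, and two-sided tests of the type \eqref{eq_test} originate in \cite{HU13}. The method was carried over to positive frequencies in \cite{HPS19}, to elastostatics in \cite{EH21,EGH25}, to elastic waves in \cite{EP24a}, and to elastic scattering in \cite{HX26}. The closest successor of \cite{EP24b} is the work of Garde, Hyv\"onen and Pohjola \cite{GHP26}. They recover $D_\mu$ for arbitrary $\lambda$ and locally definite $\mu-\mu_0$. Their problem is static, so that no density is present. They use the whole boundary, and they do not determine $\lambda$.

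For smooth coefficients and full data, uniqueness with $\mu$ close to a constant is due to \cite{ER02,NU03}. The recent preprints \cite{Op26b,DD26} remove the smallness condition, and \cite{DDDZ26} includes the density. With local data, piecewise constant coefficients are treated in \cite{BHFVZ17}, and an analytic density together with a buried obstacle is recovered in \cite{JWY26} for constant Lam\'e parameters. The scalar Calder\'on problem with data on one patch is solved for smooth coefficients in the preprint \cite{Op26a}. We know of no earlier result that determines a general bounded density from an arbitrary patch, or an inclusion buried in such a density.

\medskip\noindent
The proof has three ingredients. First, where $\mu$ is constant, the Navier equation together with one Laplace equation is equivalent to a Dirac system whose potential contains no derivatives of $\lambda$ and $\rho$. This resembles the augmented Maxwell system of \cite{Pi84,OS96}. Second, \eqref{eq_test} and a quantitative Runge argument as in \cite{RS19} give an operator $T$ that turns local solutions for one medium into local solutions for the other. We show that $T$ acts pointwise, which forces the media to agree on a larger set. Third, at $\p D_\mu$ we use singular solutions in the spirit of \cite{Is88,Ik98}, with a leading term that is divergence free as in \cite{EP24b,GHP26}.

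The general scheme of the second step is due to \cite{Op26a}. There a transfer functional is represented on shrinking spheres, and it is bounded by comparing the operators that raise and lower the degree of spherical harmonics, as in tensor tomography \cite{PSU15}. That argument concerns scalar equations and relies on smoothness, and we use none of its results. The new points here are a weighted estimate for a first order system that absorbs merely bounded potentials (Proposition \ref{prop_weighted}), and a way of shrinking the spheres that never differentiates the potentials (Lemma \ref{lem_frame}).

Our result has limits. It says nothing about the parameters inside $D_\mu$. Some condition on a rough $\mu$ is to be expected, in view of the scalar counterexample in \cite{Op26c}. Moreover the recovery of $D_\mu$ involves an infinite dimensional family of reference media, and we make no claims on stability or numerical cost.

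\medskip\noindent
Section \ref{sec_defs} fixes the notation, and section \ref{sec_dirac} contains the reduction to a Dirac system. The weighted estimate is proved in section \ref{sec_weighted} and applied to $T$ in section \ref{sec_loc}. The monotonicity test and its consequences are in section \ref{sec_test}. The appendix verifies some standard facts on Dirac systems.

\section{Definitions and other preliminaries}\label{sec_defs}

\noindent
All functions are real. We write $a\lesssim b$ for $a\le Cb$, and $B(x,r)$ for an open ball. Set $\mathcal V:=\{u\in H^1(\Omega)^3:u|_{\Gamma_D}=0\}$ and
$$
\B(u,v):=\int_\Omega 2\mu\hat\nabla u:\hat\nabla v+\lambda\nabla\cdot u\,\nabla\cdot v-\omega^2\rho\,u\cdot v\,dx.
$$
By Korn's inequality, the Fredholm alternative and non-resonance, there is a bounded operator $S:\mathcal V^*\to\mathcal V$ with $\B(SF,\cdot)=F$. It satisfies $F(SF')=F'(SF)$, and $\Lambda g=Sg|_{\Gamma_N}$. The corresponding objects for a reference medium are $\B_\flat$, $S_\flat$ and $\Lambda_\flat$. With $\bar\B:=\B-\B_\flat$ we have
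\begin{equation}\label{eq_identities}
((\Lambda_\flat-\Lambda)g,g')=\bar\B(Sg,S_\flat g'),\qquad SF=S_\flat F-S\,\bar\B(S_\flat F,\cdot).
\end{equation}
By \cite[Lemma 3.5]{EP24b}, the Fr\'echet derivative in \eqref{eq_test} is the self-adjoint operator given by
\begin{equation}\label{eq_frechet}
(\Lambda'_\flat[\chi_K,\chi_K,-\chi_K]g,g)=-|S_\flat g|_K^2,\qquad
|v|_K^2:=\int_K2|\hat\nabla v|^2+|\nabla\cdot v|^2+\omega^2|v|^2\,dx.
\end{equation}
For a compact $A\subset\Omega$, we let $\osupp(A)$ be the complement in $\Omega$ of the component of $\Omega\setminus A$ adjacent to $\p\Omega$. For a function we apply this to its essential support. A compact set $K\subset\Omega$ is \emph{admissible} if $\Omega\setminus K$ is connected.

\medskip\noindent
Let $\gamma_1,\gamma_2,\gamma_3$ be symmetric $m\times m$ matrices with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}I$. The Dirac operator $\D:=\gamma\cdot\nabla$ satisfies $\D^2=\Delta$ and has the fundamental solution $\Xi(z)=\gamma\cdot z/(4\pi|z|^3)$. For a bounded matrix function $V$ we set
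$$
\Sol_V(O):=\{U\in L^2(O)^m:\D U=VU\text{ in }O\}.
$$
By elliptic regularity these solutions lie in $W^{1,q}_{\rm loc}$ for all $q<\infty$, with the usual interior estimates. They are thus locally H\"older continuous with every exponent below one.

For an integer $j\neq-1$, let $\mathcal M_j$ be the space of solutions of $\D H=0$ in $\R^3\setminus\{0\}$ that are homogeneous of degree $j$. For $j\ge0$ they are polynomials. The space $L^2(\mathbb S^2)^m$ is the orthogonal sum of the $\mathcal M_j$, see \cite{DSS92}, and we denote the projections by $\Pi_j$. Given a centre $y$, we write $U[r]$ for the function $\theta\mapsto U(y+r\theta)$ on $\mathbb S^2$, and $|U[r]|$ for its $L^2$-norm. In polar coordinates
\begin{equation}\label{eq_polar}
\p_r\big(r^{-j}\Pi_jU[r]\big)=r^{-j}\Pi_j\big(\gamma\cdot\theta\,(\D U)[r]\big).
\end{equation}
Any radii $r_j\in[0,\infty]$, with $r_j=0$ for $j<0$, thus give a right inverse $G$ of $\D$ away from $y$ by
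\begin{equation}\label{eq_G}
\Pi_j(Gf)[r]:=\int_{r_j}^r(r/s)^j\,\Pi_j(\gamma\cdot\theta f[s])\,ds.
\end{equation}

\begin{lem}\label{lem_G}
Let $b>0$ be a function on $(0,r_\infty)$, where $r_\infty\ge\sup r_j$. Assume for all $j$ that $r^j/b(r)$ is nondecreasing for $r<r_j$ and nonincreasing for $r>r_j$. Then
$$
\|Gf\|_b:=\sup_r\frac{|(Gf)[r]|}{b(r)}\le\int_0^{r_\infty}\frac{|f[s]|}{b(s)}\,ds.
$$
In particular, $I-GV$ has an inverse of norm at most $2$ with respect to $\|\cdot\|_b$, if
\begin{equation}\label{eq_small}
\int_0^{r_\infty}\sup_{|x-y|=s}|V(x)|\,ds\le\tfrac12.
\end{equation}
\end{lem}

\begin{proof}
If $s$ lies between $r_j$ and $r$, then $(r/s)^j\le b(r)/b(s)$. For fixed $r$ and $s$, the kernel of $G$ is therefore an operator of norm at most $b(r)/b(s)$ on $L^2(\mathbb S^2)^m$.
\end{proof}

\noindent
For $\sigma\ge-\frac12$ we may take $b=r^\sigma$, with $r_j=0$ for $j\le\sigma$ and $r_j=\infty$ for $j>\sigma$. Under \eqref{eq_small}, the operator $G^\sigma:=(I-GV)^{-1}G$ is a right inverse of $\D-V$ away from $y$, and
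\begin{equation}\label{eq_carleman}
\sup_r r^{-\sigma}|(G^\sigma f)[r]|\le2\int_0^\infty r^{-\sigma}|f[r]|\,dr,\qquad G^\sigma(\D-V)v=v.
\end{equation}
The last identity follows from \eqref{eq_polar} for compactly supported $v\in H^1$ that vanish near $y$. When $\sigma=-\frac12$, it is enough that $v$ is bounded near $y$.

The following standard facts are proved in the appendix.

\begin{lem}\label{lem_facts}
Let $V$ be bounded.
\begin{enumerate}
\item Let $O$ be open and connected, $O_0\subset O$ open and non-empty, and $O_1\Subset O$. There are $C$ and $\vartheta\in(0,1)$, depending only on these sets and on a bound for $V$, such that
$$
\|U\|_{L^2(O_1)}\le C\|U\|_{L^2(O_0)}^\vartheta\|U\|_{L^2(O)}^{1-\vartheta},\qquad U\in\Sol_V(O).
$$
The same holds with supremum norms. In particular unique continuation holds.
\item Let $B$ be a ball, and let $A\subset B$ be compact with connected complement. If $f\in L^2(B)^m$ is supported in $A$ and $f\perp\Sol_V(B)$, then $f=(\D+V^T)z$, where $\supp z\subset A$ and $\|z\|_{H^1}\lesssim\|f\|_{L^2}$.
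\item A solution near a closed ball $A\subset B$ is a uniform limit on $A$ of elements of $\Sol_V(B)$.
\item Let $H$ be a polynomial with $\D H=0$. For small $\eps$ there are $U_\eps\in\Sol_V(B(y,\eps))$ such that $U_\eps(y+\eps\,\cdot)\to H$ uniformly on the unit ball as $\eps\to0$.
\end{enumerate}
\end{lem}

\section{The Navier equation as a Dirac system}\label{sec_dirac}

\noindent
Write $U=(h,u,q,w)\in\R\times\R^3\times\R\times\R^3$, and define
\begin{equation}\label{eq_dirac}
\begin{aligned}
\D U&:=(\nabla\cdot w,\ \nabla q-\nabla\times w,\ \nabla\cdot u,\ \nabla h+\nabla\times u),\\
VU&:=\Big(0,\ -\frac{\omega^2\rho}{\mu_0}u,\ \frac{\mu_0}{\lambda+2\mu_0}q,\ w\Big).
\end{aligned}
\end{equation}
The coefficient matrices of $\D$ are symmetric and $\D^2=\Delta$, so this is a Dirac operator with $m=8$.

\begin{lem}\label{lem_reduction}
In an open set where $\mu=\mu_0$, the solutions of $\D U=VU$ are exactly
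\begin{equation}\label{eq_lift}
U=(h,0,0,\nabla h)+\Big(0,\ u,\ \frac{\lambda+2\mu_0}{\mu_0}\nabla\cdot u,\ \nabla\times u\Big),
\end{equation}
where $h$ is harmonic and $u\in H^1_{\rm loc}$ solves the Navier equation.
\end{lem}

\begin{proof}
The last two equations of the system say that $U$ has the form \eqref{eq_lift}. The first then reads $\Delta h=0$. The second reads $\nabla((\lambda+2\mu_0)\nabla\cdot u)-\mu_0\nabla\times\nabla\times u+\omega^2\rho u=0$, which is the Navier equation for constant $\mu$.
\end{proof}

\noindent
By this and Caccioppoli's inequality, Lemma \ref{lem_facts}(1) holds also for the Navier equation wherever $\mu=\mu_0$, even with the $H^1(O_1)$-norm on the left. The next lemma shows that the potentials \eqref{eq_dirac} have no gauge freedom.

\begin{lem}\label{lem_gauge}
Let $V_1,V_2$ be of the form \eqref{eq_dirac} in a ball $W$. Let $\Theta$ be a continuous matrix function on $W$ that equals $I$ on a non-empty open set. Assume that $\D U=V_1U$ implies $\D(\Theta U)=V_2\Theta U$ in every ball contained in $W$. Then $V_1=V_2$ in $W$.
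\end{lem}

\begin{proof}
For affine $h$, the field $U=(h,0,0,\nabla h)$ solves both systems, so $\Theta U=U$ in $W$ by unique continuation. Hence $\Theta-I$ annihilates all vectors $(h,0,0,w)$.

Fix $y\in W$. By Lemma \ref{lem_facts}(4) and the continuity of $\Theta$, we have $\D((\Theta(y)-I)H)=0$ for all polynomials $H$ with $\D H=0$. Apply this to $H=(x_3,-x_1e_2,0,0)$, to its cyclic permutations, and to $H=(0,0,x_3,x_1e_2)$. In each case $(\Theta(y)-I)H=\pm x_i\xi$, where $\xi$ runs through the four remaining columns of $\Theta(y)-I$. Thus $\gamma_i\xi=0$, and $\xi=0$.

It follows that $\Theta=I$, and that $(V_1-V_2)U=0$ for all local solutions $U$. Lemma \ref{lem_facts}(4) with constant $H$ gives $V_1=V_2$.
\end{proof}

\section{A weighted estimate for sequences of spherical harmonics}\label{sec_weighted}

\noindent
Let $\mathcal H_k$ be the space of harmonic polynomials in $z\in\R^3$ that are homogeneous of degree $k$, with the inner product $\langle Y,Y'\rangle:=(2k+1)\int_{\mathbb S^2}YY'$. Define $P_j:\mathcal H_k\to\mathcal H_{k+1}$ by
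$$
P_jY:=(2k+1)z_jY-|z|^2\p_{z_j}Y.
$$
Since different degrees are orthogonal on the sphere,
\begin{equation}\label{eq_sphere}
(2k+1)\int_{\mathbb S^2}z_jYY'=\int_{\mathbb S^2}(\p_{z_j}Y)Y',\qquad Y\in\mathcal H_k,\ Y'\in\mathcal H_{k-1}.
\end{equation}
This gives $P_j^*=\p_{z_j}$ and $\int_{\mathbb S^2}|\nabla_zY|^2=k\langle Y,Y\rangle$. In particular the $P_j$ commute and $\sum P_j^2=0$. A direct computation on $\mathcal H_k$ shows that
\begin{equation}\label{eq_comm}
[P_i^*,P_j]=(2k+1)\delta_{ij}+2(z_j\p_{z_i}-z_i\p_{z_j}),\qquad \sum_jP_j^*P_j=(k+1)(2k+3).
\end{equation}
For $Y=(Y_1,Y_2,Y_3)\in\mathcal H_k^3$, $k\ge1$, set $\mathcal Q(Y):=\sum_{i,j}\langle[P_i^*,P_j]Y_i,Y_j\rangle$. By \eqref{eq_sphere} and \eqref{eq_comm},
$$
\mathcal Q(Y)=(2k+1)|Y|^2+2\int_{\mathbb S^2}(\nabla_z\cdot Y)^2-2\sum_{i,j}\int_{\mathbb S^2}\p_{z_j}Y_i\,\p_{z_i}Y_j.
$$
The last term is at most $2k|Y|^2$ in absolute value, so that
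\begin{equation}\label{eq_Q}
k^{-1}|P^*\cdot Y|^2\le\mathcal Q(Y)\le Ck|Y|^2.
\end{equation}

We now consider $\mathcal H_k$-valued functions of $y\in B(0,3)$. In the rest of this section $\nabla$, $\Delta$ and $\D$ act on $y$, and $\|\cdot\|$ is the $L^2$-norm in $y$. Let $\psi_k$, $k\ge1$, be smooth functions such that $\psi:=\psi_1\ge L$ and
\begin{equation}\label{eq_weights}
\nabla^2\psi_k\ge I,\qquad|\psi_k-\psi|\le1,\qquad|\psi_{k+1}-\psi_k|\le\frac1{20k},\qquad|\nabla^l\psi_k|\le C_l\psi^{l+1},\quad l\ge1.
\end{equation}
Set $\psi_0:=\psi_1$, and define $\varphi_k$, $k\ge0$, by $\varphi_1=|y|^2$ and $\varphi_{k+1}=\varphi_k+\psi_k$. Then $\nabla^2\varphi_k\ge kI$ for $k\ge1$. The constants in this section, and the required size of $L$, depend only on the $C_l$.

\begin{lem}\label{lem_laplace}
Let $L$ be large enough. Let $b_k\in H^2(B(0,3);\mathcal H_k)$ have compact supports, with $b_0=0$ and $b_k=0$ for large $k$. Then
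$$
\sum_{k\ge1}\|e^{\varphi_k}b_k\|^2\le C\sum_{k\ge1}k^{-3}\|e^{\varphi_{k-1}}(\Delta b_k+2P\cdot\nabla b_{k-1})\|^2.
$$
\end{lem}

\begin{proof}
We may assume that the $b_k$ are smooth. Put
$$
v_k:=e^{\varphi_k}b_k,\qquad Z_k:=\nabla-\nabla\varphi_k,\qquad X_k:=P\cdot Z_k,\qquad A_k:=e^{-\psi_{k-1}}Z_k\cdot Z_k,
$$
and $c_k:=k^{-3}$. The sum on the right hand side of the claim is
$$
\Sigma:=\sum_{k\ge1}c_k\|A_kv_k\|^2+4c_{k+1}\|X_kv_k\|^2+4c_{k+1}(A_{k+1}v_{k+1},X_kv_k).
$$

\noindent\textit{Step 1. The positive terms.} Write $Z_k^*=-\nabla-\nabla\varphi_k$. The components satisfy $[Z_{k,i}^*,Z_{k,j}]=2\p_i\p_j\varphi_k$, and hence
$$
\|X_kv_k\|^2-\|X_k^*v_k\|^2=\int\mathcal Q(Z_k^*v_k)+2\sum_{i,j}\p_i\p_j\varphi_k\langle P_iv_k,P_jv_k\rangle\,dy.
$$
From \eqref{eq_comm}, \eqref{eq_Q} and $\nabla^2\varphi_k\ge kI$ we obtain
\begin{equation}\label{eq_pestov}
\|X_kv_k\|^2-\Big(1+\frac1{2k}\Big)\|X_k^*v_k\|^2\ge\mathcal P_k:=\frac12\int\mathcal Q(Z_k^*v_k)\,dy+4k^3\|v_k\|^2.
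\end{equation}
The term $\mathcal P_k$ also controls a gradient. The antisymmetric part of $[P_i^*,P_j]$ drops out of $\int\mathcal Q(\nabla v)$ after an integration by parts, so $\int\mathcal Q(\nabla v)=(2k+1)\|\nabla v\|^2$. Apply this to $v=e^{-\psi/4}v_k$. Since $\mathcal Q\ge0$ and $e^{-\psi/4}(|\nabla\varphi_k|+|\nabla\psi|)\lesssim k$, we get $k\|e^{-\psi/4}\nabla v_k\|^2\lesssim\mathcal P_k$. For any fixed $M$ it follows that
\begin{equation}\label{eq_error}
\mathcal E_k:=k\int e^{-\psi}\psi^M\big(|\nabla v_k|^2+k^2|v_k|^2\big)\,dy\le\eps(L)\mathcal P_k,
\end{equation}
where $\eps(L)\to0$ as $L\to\infty$, uniformly in $k$.

\medskip\noindent\textit{Step 2. Commutators.} Call an operator negligible if it has the form $\sum_{|\beta|\le2}k^{3-|\beta|}a_\beta(y)\p^\beta$, where $a_\beta$ and $\nabla a_\beta$ are $O(e^{-\psi}\psi^M)$ in operator norm for a fixed $M$. After one integration by parts, the pairings of $v_k$ and $v_{k+1}$ through such an operator are $O(\mathcal E_k+\mathcal E_{k+1})$. With $\eta_k:=e^{\psi_{k-1}-\psi_k}$, the operators
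$$
X_k^*A_{k+1}-A_k\eta_kX_{k+1}^*\qquad\text{and}\qquad[A_k,A_k^*]
$$
are negligible. Indeed, both terms of the first operator are sums of products of $P_i^*=O(k)$, of functions whose product is $e^{-\psi_k}$, and of three components of $Z$ or $Z^*$. They differ only in the order of the factors and in the indices $k$ and $k+1$. The commutator of two such components is $O(k\psi^M)$. Commuting one with a function costs a factor $O(\psi^M)$, and $Z_{k+1}-Z_k=-\nabla\psi_k=O(\psi^M)$. Each of these operations lowers the joint degree in $(\nabla,k)$ by one, as required. For the second operator, write $[A_k,A_k^*]=[A_k,A_k^*-A_k]$. The terms with $\Delta$ and $|\nabla\varphi_k|^2$ cancel in $A_k^*-A_k$, which is thus of first order with coefficients $O(ke^{-\psi}\psi^M)$. Its commutator with $A_k$ is negligible.

\medskip\noindent\textit{Step 3. Summation.} By Step 2 we have $\|A_k^*v_k\|^2=\|A_kv_k\|^2+O(\mathcal E_k)$ and
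$$
(A_{k+1}v_{k+1},X_kv_k)=(\eta_kX_{k+1}^*v_{k+1},A_k^*v_k)+O(\mathcal E_k+\mathcal E_{k+1}).
$$
Moreover $c_{k+1}^2\le c_kc_{k+2}$, and $\eta_k^2\le1+\frac1{2(k+1)}$ by \eqref{eq_weights}. Therefore
$$
4c_{k+1}|(\eta_kX_{k+1}^*v_{k+1},A_k^*v_k)|\le c_k\|A_k^*v_k\|^2+4c_{k+2}\Big(1+\frac1{2(k+1)}\Big)\|X_{k+1}^*v_{k+1}\|^2.
$$
Summing and using \eqref{eq_pestov} gives $\Sigma\ge\sum_k(4c_{k+1}\mathcal P_k-Cc_k\mathcal E_k)$. The claim follows from \eqref{eq_error}.
\end{proof}

\noindent
We need a version for the Dirac operator. Below the $\gamma_j$ act by multiplication from the left.

\begin{prop}\label{prop_weighted}
Let $L$ be large enough. Let $a_0=0$, and let $a_k\in H^1(\R^3;\mathcal H_k^{m\times m})$ be supported in $B(0,2)$, with $\sum k^{-1}\|e^{\varphi_k}a_k\|^2<\infty$. Then
$$
\sum_{k\ge1}\|e^{\varphi_k}a_k\|^2\le C\sum_{k\ge1}k^{-1}\|e^{\varphi_k}d_k\|^2,\qquad d_k:=\D a_k+\gamma\cdot Pa_{k-1}.
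$$
\end{prop}

\begin{proof}
Assume first that $a_k=0$ for large $k$. As the $P_j$ commute and $P\cdot P=0$,
$$
\Delta a_k+2P\cdot\nabla a_{k-1}=\D d_k+\gamma\cdot Pd_{k-1},\qquad d_0:=0.
$$
Let $\tau_k:=ke^\psi$, and let $h_k\in H_0^1(B(0,3))$ solve $\Delta h_k-\tau_k^2h_k=\D d_k$. For large $L$ we have $|\nabla\varphi_k|\le\tau_k/4$. Testing the equation with $e^{2\varphi_k}h_k$ then gives
\begin{equation}\label{eq_h}
\|e^{\varphi_k}\nabla h_k\|+\|e^{\varphi_k}\tau_kh_k\|\lesssim\|e^{\varphi_k}d_k\|.
\end{equation}
Take $\chi\in C_0^\infty(B(0,3))$ equal to one near $\overline{B(0,2)}$, and put $b_k:=a_k-\chi h_k$, with $h_0=0$. Then
$$
\Delta b_k+2P\cdot\nabla b_{k-1}=\gamma\cdot Pd_{k-1}-\chi\tau_k^2h_k-[\Delta,\chi]h_k-2P\cdot\nabla(\chi h_{k-1}).
$$
In particular $b_k\in H^2$. By \eqref{eq_h}, the right hand side multiplied by $e^{\varphi_{k-1}}$ has norm at most $Ck(\|e^{\varphi_{k-1}}d_{k-1}\|+\|e^{\varphi_k}d_k\|)$. Lemma \ref{lem_laplace} now bounds the $b_k$, and \eqref{eq_h} bounds the $h_k$, which proves the estimate.

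In general we apply this to $\min\{1,(2-k/n)_+\}a_k$. The cutoff adds to the right hand side at most a constant, depending on $\sup_{B(0,2)}\psi$, times $\sum_{k\ge n}k^{-1}\|e^{\varphi_k}a_k\|^2$. This tends to zero as $n\to\infty$.
\end{proof}

\section{Localization of transfer operators}\label{sec_loc}

\noindent
In this section we show that an operator between the solutions of two Dirac systems, which is the identity on one side of a sphere, acts pointwise also on the other side.

\begin{prop}\label{prop_local}
There is a $\kappa>0$, depending only on $m$, with the following property. Let $B=B(p,r)$ and $B'=B(p,r')$ with $r'\le r$, and let $E_0\subset B'$ be an open ball with $p\in\p E_0$. Let $r\|V_j\|_{L^\infty(B)}\le\kappa$, $j=1,2$. Assume that for every closed ball $E_1\subset E_0$ there is a bounded linear map
$$
T:\Sol_{V_1}(B\setminus E_1)\to\Sol_{V_2}(B'\setminus E_1),\qquad TU=U\ \text{ in }E_0\setminus E_1.
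$$
Then there are a ball $W$ centred at $p$ and a continuous matrix function $\Theta$ on $W$, with $\Theta=I$ in $W\cap E_0$, such that $\D U=V_1U$ implies $\D(\Theta U)=V_2\Theta U$ in every ball contained in $W$.
\end{prop}

\noindent
We begin the proof with an inversion. After shrinking $E_0$ and rotating the coordinates, we have $E_0=B(p-r_1e_3,r_1)$ with $r_1\le r'/10$. For $\delta\in(0,\frac1{10})$, to be chosen later, let
$$
x_*:=(\delta-1)e_3,\qquad c:=r_1\delta(2-\delta),\qquad\Phi(x):=p-r_1\delta e_3+c\frac{x-x_*}{|x-x_*|^2}.
$$
Then $\Phi$ maps $\{|x|>1\}\cup\{\infty\}$ onto $E_0$, it maps $\{|x-x_*|>\delta\}$ into $B'$, and $\Phi(e_3)=p$. With $z=x-x_*$, one checks that
$$
\D\Big(\frac{\gamma\cdot z}{|z|^3}\,U\circ\Phi\Big)=-c\,\frac{\gamma\cdot z}{|z|^5}\,(\D U)\circ\Phi.
$$
This Kelvin transform replaces a potential $V$ by one of size $c|z|^{-2}|V\circ\Phi|$. We extend the $V_j$ by zero outside $B$, transform, and keep the old names. The new potentials satisfy
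$$
|V_j(x)|\le\varpi(|x-x_*|),\qquad\varpi(t):=\kappa\,\frac cr\max\Big\{t,\frac c{2r}\Big\}^{-2},\qquad\int_0^\infty\varpi\,dt=4\kappa.
$$
Hence $|V_j(x)|\le4\kappa/|x-x_*|$, and for $\kappa\le\frac1{16}$ condition \eqref{eq_small} holds for every centre. Choosing $E_1=\Phi(\{|x|\ge2\}\cup\{\infty\})$, we obtain a bounded map
$$
T:\Sol_{V_1}(B(0,2))\to\Sol_{V_2}\big(B(0,2)\setminus\overline{B(x_*,\delta)}\big),\qquad TU=U\ \text{ for }|x|>1.
$$
It suffices to construct $\Theta$ near $e_3$ in these coordinates. We set
$$
\mathcal U:=\Sol_{V_1}(B(0,20)),\qquad\mathcal Y:=\{y:|y|<\tfrac32,\ y_3>-\tfrac12\},
$$
and note that $|V_j|\le30\kappa$ where $y_3>-\frac34$.

\subsection{Localization to balls of a fixed radius}

\begin{lem}\label{lem_fixed}
Given $\eps_0\in(0,1)$, one can choose $\delta$ and $C_0$ so that
$$
|TU(y)|\le C_0\sup_{B(y,\eps_0)}|U|,\qquad y\in\mathcal Y,\quad U\in\mathcal U.
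$$
\end{lem}

\begin{proof}
Fix a small $\eps>0$. We use polar coordinates about a point $x_0$ with $2\le|x_0|\le4$. The constants implicit in $\lesssim$ may depend on $\eps$ and $\delta$ but not on $k$, while $C$ is absolute.

\medskip\noindent\textit{Step 1.} Let $\D U=V_1U$ in $\R^3$ and $|U[r]|\le r^k(r^{1/2}+r^{-1/2})$, where $k\ge0$. We claim that for a suitable $\delta=\delta(\eps)$,
\begin{equation}\label{eq_growth}
|TU(y)|\lesssim(|y-x_0|+C\eps)^k,\qquad y\in\mathcal Y.
\end{equation}
Interior estimates give $|U(x)|\lesssim(|x-x_0|+\eps)^k$ for $|x|\le\frac32$. Consider the shells
$$
A_i:=\{2^{-i-1}\eps\le|x-x_*|\le2^{-i}\eps\},\qquad0\le i\le2n,
$$
and take $\delta=2^{-2n-3}\eps$. As $T$ is bounded, $s_i:=\sup_{A_i}|TU|\lesssim6^k$. Each $A_i$ contains a ball of comparable size in $\{x_3<-1\}$. On that ball $|TU|=|U|\lesssim d^k$, where $d:=|x_*-x_0|+2\eps\in[1,6]$. The potential stays uniformly bounded when $A_i$ is rescaled to unit size, so Lemma \ref{lem_facts}(1) gives
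$$
s_i\lesssim d^{k\vartheta}\max\{s_{i-1},s_i,s_{i+1}\}^{1-\vartheta},\qquad0<i<2n,
$$
with an absolute $\vartheta$. After $n$ iterations, $s_n\lesssim d^k(6/d)^{k(1-\vartheta)^n}\le(d+\eps)^k$, if $n=n(\eps)$ is large.

Let $\chi$ be a cutoff that vanishes in the hole of $A_n$ and equals one in the exterior of $A_n$. Then $v:=\chi(TU-U)$ is supported in the closed unit ball, and
$$
(\D-V_2)v=\chi(V_2-V_1)U+(\gamma\cdot\nabla\chi)(TU-U).
$$
The right hand side is $\lesssim(1+C\eps)^k|x-x_0|^k$. By \eqref{eq_carleman} with $\sigma=k$ and $V=V_2$, we get $|v[r]|\lesssim(1+C\eps)^kr^k$. An interior estimate for $TU$ in $B(y,\eps)$ gives \eqref{eq_growth}.

\medskip\noindent\textit{Step 2.} Now let $U\in\mathcal U$. For $1\le t\le8$ choose $\chi_t\in C_0^\infty(B(x_0,t+\eps))$ equal to one on $B(x_0,t)$. With the operators $G^\sigma$ of the potential $V_1$, define
$$
f_t:=(\D-V_1)(\chi_tU),\qquad U_k:=(G^{k-1/2}-G^{k+1/2})f_t,\qquad k\ge0.
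$$
The identity in \eqref{eq_carleman}, applied to $(\chi_t-\chi_{t'})U$, shows that $U_k$ does not depend on $t$. The estimate in \eqref{eq_carleman} gives
$$
|U_k[r]|\lesssim t^{-k}r^k(r^{1/2}+r^{-1/2})\|U\|_{L^2(B(x_0,t+\eps))}.
$$
The singularity at $x_0$ is thus removable, and $\D U_k=V_1U_k$ in $\R^3$. The partial sums $U_0+\dots+U_k=\chi_8U-G^{k+1/2}f_8$ converge to $U$ in $L^2(B(0,2))$, so $TU=\sum TU_k$.

Let $|y_0|\le1$, and let $x_0$ be one of the six points $y_0\pm3e_i$. Applying \eqref{eq_growth} to each $U_k$ and summing a geometric series, we find, with a larger $C$, that
\begin{equation}\label{eq_six}
|TU(y)|\lesssim\|U\|_{L^2(B(x_0,3+C\eps))},\qquad y\in\mathcal Y\cap B(y_0,\eps).
\end{equation}

\noindent\textit{Step 3.} We intersect these balls, as one does with carriers of analytic functionals. Suppose that a functional on $\mathcal U$ is represented both by $f_1\in L^2$ and by $f_2\in L^2$, supported in intersecting compact convex sets $K_1$ and $K_2$. The union is star-shaped and has connected complement. By Lemma \ref{lem_facts}(2), $f_1-f_2=(\D+V_1^T)z$ with $\supp z\subset K_1\cup K_2$. Given an open $O\supset K_1\cap K_2$, choose a smooth $\chi$ equal to one near $K_1\setminus O$ and to zero near $K_2\setminus O$. Then $f_1-(\D+V_1^T)(\chi z)$ represents the same functional, vanishes outside $O$, and has norm $\lesssim\|f_1\|+\|f_2\|$.

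The six balls in \eqref{eq_six} intersect within $B(y_0,2C\eps)$. Five applications of the above give $|TU(y)|\lesssim\|U\|_{L^2(B(y_0,3C\eps))}$, uniformly for $y\in\mathcal Y\cap B(y_0,\eps)$. We take $(3C+1)\eps<\eps_0$ and use finitely many $y_0$ to cover the closed unit ball. For $|y|>1$ the claim is trivial.
\end{proof}

\subsection{Solutions in a moving ball}
Let the $\psi_k$ satisfy \eqref{eq_weights} with $L$ large. Assume that they are nonincreasing in $k$, and independent of $k$ both for $k\le n+1$ and for $k\ge2n+1$. For $y\in\mathcal Y$ and $k\ge0$ put
$$
R_k:=e^{-\psi_{k+1}(y)},\qquad\beta_k:=R_0\cdots R_{k-1}=e^{|y|^2-\varphi_{k+1}(y)},\qquad B_y:=B(y,R_{2n}).
$$
Let $b(r):=\sup_kr^k/\beta_k$ for $r\le R_{2n}$. Then $b=1$ on $(0,R_0]$, and $b(r)=r^k/\beta_k$ on $[R_{k-1},R_k]$. For a solution $H=\sum_{k\ge0}H_k(\cdot-y)$, $H_k\in\mathcal M_k$, of $\D H=0$ we define
$$
\|H\|_y^2:=\sum_{k\ge0}\beta_k^2|H_k|^2,
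$$
where $|H_k|$ is the norm in $L^2(\mathbb S^2)^m$. Let $G_yf$ be given by \eqref{eq_G}, with centre $y$, with $r_k=R_k$ for $k\ge0$, and with $f$ replaced by $\chi_{B_y}f$. By Lemma \ref{lem_G},
\begin{equation}\label{eq_J}
J_yH:=(I-G_yV_1)^{-1}H\quad\text{satisfies}\quad J_yH\in\Sol_{V_1}(B_y),\quad|(J_yH)[r]|\le2b(r)\|H\|_y.
\end{equation}

\begin{lem}\label{lem_frame}
Let $H$ be a fixed polynomial with $\D H=0$, and let $B_0\Subset B_{y_0}$ be a ball. Near $y_0$ the map $y\mapsto J_yH\in L^2(B_0)^m$ is Lipschitz. For almost every $y$ we have $\p_{y_j}J_yH=J_yH^j$, where $H^j$ depends on $y$, $\D H^j=0$ in $B_y$, and
$$
\sum_{k<n}\beta_k^2|H^j_k|^2+\max_{n\le k<2n}\beta_k^2|H^j_k|^2+\sum_{k\ge2n}\beta_k^2|H^j_k|^2\le C\kappa^2\|H\|_y^2,
$$
with an absolute constant $C$.
\end{lem}

\begin{proof}
Write $z=x-y$ and $z'=x'-y$, and let $\Xi_k(z,z')$ be the term of degree $k$ in the Taylor series of $\Xi(z-z')$ at $z=0$. By \eqref{eq_polar},
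\begin{equation}\label{eq_layer}
\int_{|z'|=s}\Xi_k(\cdot,z')f(x')\,dS=-s^{-k}\Pi_k(\gamma\cdot\theta f[s])\quad\text{in }\mathcal M_k,
\end{equation}
and
$$
G_yf(x)=\int_{B_y}\Xi(x-x')f(x')\,dx'-\sum_{k<2n}\int_{R_k<|z'|<R_{2n}}\Xi_k(z,z')f(x')\,dx'.
$$
Since $\Xi(x-x')$ does not depend on $y$, we have $\p_{y_j}\Xi_k=\p_{z_j}\Xi_{k+1}-\p_{z_j}\Xi_k$. The volume terms of the derivative therefore telescope, and in $B_y$ we get
\begin{equation}\label{eq_dG}
(\p_{y_j}G_y)f=\sum_{k\ge0}\int_{|z'|=R_k}\Xi_k\,(\theta_j+\p_jR_k)f\,dS-\sum_{n\le k<2n}\int_{R_k<|z'|<R_{k+1}}\p_{z_j}\Xi_{k+1}\,f\,dx',
\end{equation}
where $\theta=z'/|z'|$.

Let us justify the differentiation. Fix a ball $B_1$ that contains $B_y$ for all $y$ near $y_0$. The layer potential with kernel $\Xi$ maps $L^2(\p B_y)$ to $L^2(B_1)$ by the trace theorem. For smooth $f$, the map $y\mapsto G_yf\in L^2(B_1)$ thus has Lipschitz constant $\lesssim\|f\|_{L^\infty}$. By approximation this holds for all bounded $f$, and \eqref{eq_dG} holds for almost every $y$. By separability, one null set serves for all $f=V_1U$ with $U\in C(\overline B_1)$. The operators $G_yV_1$ are compact, and norm continuous in $y$, both on $L^2(B_1)$ and on $C(\overline B_1)$. A null vector of $I-G_yV_1$ is continuous, and so vanishes by Lemma \ref{lem_G}. The inverses are hence locally bounded on both spaces, and
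$$
J_{y'}H-J_yH=(I-G_{y'}V_1)^{-1}(G_{y'}-G_y)V_1J_yH.
$$
This proves the Lipschitz property, and the formula with $H^j=(\p_{y_j}G_y)f$ and $f=V_1J_yH$.

By \eqref{eq_J} we have $|f[r]|\le C\kappa\,b(r)\|H\|_y$, and $|\nabla R_k|\le1$ for large $L$. By \eqref{eq_layer}, the $k$th term of the first sum in \eqref{eq_dG}, multiplied by $\beta_k$, is
$$
-b(R_k)^{-1}\Pi_k\big(\gamma\cdot\theta\,(\theta_j+\p_jR_k)f[R_k]\big).
$$
This is $\Pi_k$ applied to a function of norm at most $C\kappa\|H\|_y$. The function is the same for all $k<n$, and the same for all $k\ge2n$, so Bessel's inequality applies in these two ranges. The $k$th term of the second sum lies in $\mathcal M_k$. Its norm multiplied by $\beta_k$ is at most
$$
Ck\beta_k\int_{R_k}^{R_{k+1}}s^{-k-1}|f[s]|\,ds\le C\kappa k\Big(\frac{R_{k+1}}{R_k}-1\Big)\|H\|_y\le C\kappa\|H\|_y.\qedhere
$$
\end{proof}

\subsection{Shrinking the balls}
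For $t\ge0$ let
$$
\psi^t(y):=L+|y|^2+F_t(y_3-\tfrac12),\qquad F_t(\sigma):=\int_0^te^{s\sigma}ds,\qquad R^t:=e^{-\psi^t}.
$$
We have $0\le F_t^{(l)}\le C_lF_t^{l+1}$ uniformly in $t$. Indeed, for $\sigma\ge-1/t$ we have $F_t\ge t/e$ and $F_t^{(l)}\le t^lF_t$. For $\sigma<-1/t$ we have $F_t\ge1/(2|\sigma|)$ and $F_t^{(l)}\le l!\,|\sigma|^{-l-1}$. This fixes the constants in \eqref{eq_weights}. We then fix $L$ as required in Proposition \ref{prop_weighted} and Lemma \ref{lem_frame}, and we choose $\delta$ by Lemma \ref{lem_fixed} with $\eps_0:=e^{-L-4}$. Define
$$
N_t(y):=\sup\Big\{|TU(y)|:U\in\mathcal U,\ \sup_{B(y,R^t(y))}|U|\le1\Big\}\in[0,\infty].
$$
This function is lower semicontinuous, and hence measurable.

\begin{lem}\label{lem_shrink}
If $\kappa$ is small enough, depending only on $m$, then $\sup_{t\ge0}\|N_t\|_{L^2(\mathcal Y)}<\infty$.
\end{lem}

\begin{proof}
Fix $\chi\in C_0^\infty(\mathcal Y)$ equal to one near $\{|y|\le1,\ y_3\ge0\}$. At a point of $\mathcal Y\cap\supp(1-\chi)$ we have
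\begin{equation}\label{eq_alternative}
|y|>1,\qquad\text{or}\qquad R^t(y)\ge e^{-L-3}\ \text{ for all }t.
\end{equation}
By Lemma \ref{lem_fixed}, $N_t$ is bounded at these points uniformly in $t$, and $N_0$ is bounded in $\mathcal Y$.

Assume that $N_t\in L^2(\mathcal Y)$, and that $t'>t$ satisfies $\psi^{t'}-\psi^t\le\frac1{100}$ in $B(0,3)$. We will bound $\|\chi N_{t'}\|_{L^2}$ by a constant that does not depend on $t$, $t'$ or $\|N_t\|_{L^2}$. This proves the lemma, since every value of the parameter is reached from zero in finitely many such steps.

Let $\psi_k=\psi^{t'}$ for $k\le n+1$, let $\psi_k=\psi^t-\frac1{100}$ for $k\ge2n+1$, and interpolate linearly in $k$ in between. Then \eqref{eq_weights} holds, $R_0=R^{t'}$, and $B(y,R^t(y))\Subset B_y$.

\medskip\noindent\textit{Step 1. The transfer functional.} Given $y_0\in\mathcal Y$, take a ball $B_0$ with $B(y_0,R^t(y_0))\Subset B_0\Subset B_{y_0}$. By $N_t\in L^2$ and Lemma \ref{lem_facts}(3), $T$ extends uniquely to a continuous map from the $V_1$-solutions in $B_0$ to the $V_2$-solutions near $y_0$. The pointwise bounds for $TU(y)$ in terms of $U$ on compact subsets of $B_0$ carry over. We can thus define
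$$
\ell_y(H):=(TJ_yH)(y)\in\R^m.
$$
Let $\|\ell_y\|$ be the Hilbert--Schmidt norm with respect to $\|\cdot\|_y$. We write $\|\ell_y\|^2=\sum_{k\ge0}s_k(y)^2$, where $s_k$ is the contribution of $\mathcal M_k$.

By \eqref{eq_J} and interior estimates, $\|\ell_y\|\le C_nN_t(y)$, so that $\|\ell_y\|\in L^2(\mathcal Y)$. On $\supp\nabla\chi$ we have the better bound $\|\ell_y\|\le C'$, with $C'$ independent of $n$, $t$ and $t'$. Indeed, $b=1$ on $(0,R_0]$. In the first case of \eqref{eq_alternative} we use $\ell_y(H)=(J_yH)(y)$, and in the second we use Lemma \ref{lem_fixed} and $\eps_0\le R_0/e$.

For a fixed polynomial $H$, the product rule and Lemma \ref{lem_frame} give, in the weak sense,
$$
\ell'_y(H):=\D_y\big(\ell_y(H)\big)=V_2(y)\ell_y(H)+\sum_j\gamma_j\ell_y(H^j).
$$
By the estimate of that lemma and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_dl}
\|\ell'_y\|^2\le C\kappa^2\Big(\sum_{k\ge0}s_k^2+n\sum_{n\le k<2n}s_k^2\Big).
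\end{equation}

\noindent\textit{Step 2. The uniform bound.} Define $a_k(y)\in\mathcal H_k^{m\times m}$ by
$$
\langle a_k(y),Y\rangle\xi:=\ell_y\big(\D(Y\xi)(\cdot-y)\big),\qquad Y\in\mathcal H_k,\quad\xi\in\R^m.
$$
Then $a_0=0$. Differentiating and using $P_j^*=\p_{z_j}$, we see that $d_k=\D a_k+\gamma\cdot Pa_{k-1}$ is given by the same formula with $\ell'_y$ in place of $\ell_y$. In particular $a_k\in H^1_{\rm loc}$.

In the $L^2(\mathbb S^2)$-norms, the map $\D:\mathcal H_k^m\to\mathcal M_{k-1}$ has norm $O(k)$, and it has the right inverse $H\mapsto(2k+1)^{-1}(\gamma\cdot z)H$. Taking into account the factor $2k+1$ in the inner product of $\mathcal H_k$, we find that $e^{2\varphi_k}|a_k|^2$ is comparable to $ks_{k-1}^2$. Likewise $\sum k^{-1}e^{2\varphi_k}|d_k|^2$ is comparable to $\|\ell_y'\|^2$. Proposition \ref{prop_weighted}, applied to $\chi a_k$, thus gives
$$
\int\chi^2\sum_{k\ge0}(k+1)s_k^2\,dy\le C\int\chi^2\|\ell'_y\|^2+|\nabla\chi|^2\|\ell_y\|^2\,dy,
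$$
where $C$ depends only on $m$. The right hand side is finite by \eqref{eq_dl}. For small $\kappa$, \eqref{eq_dl} also lets us absorb its first term into the left hand side. Hence $\int\chi^2\|\ell_y\|^2dy$ is bounded independently of $n$, $t$ and $t'$.

\medskip\noindent\textit{Step 3. The limit $n\to\infty$.} If $U\in\mathcal U$, then $U=J_yH$ in $B_y$, where $H=U-G_yV_1U$. By \eqref{eq_G} we have $H_k=R_k^{-k}\Pi_kU[R_k]$. As $\beta_k\le R_k^k$,
$$
\|H\|_y^2\le|U[R_0]|^2+\sum_{k>n}|\Pi_kU[R_k]|^2.
$$
By H\"older continuity the functions $U[R_k]$ are bounded in $H^{3/4}(\mathbb S^2)$. The terms of the sum are thus $O(k^{-3/2})$, and the sum tends to zero as $n\to\infty$. It follows that $N_{t'}(y)^2\le4\pi\liminf_n\|\ell_y\|^2$, and Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_local}]
Let $t\to\infty$ through the integers. By Lemma \ref{lem_shrink} and Fatou's lemma, $\liminf N_t(y)<\infty$ almost everywhere. If $y_3>\frac12$, then $R^t(y)\to0$. For almost every $y$ near $e_3$ it follows that $U(y)=0$ implies $TU(y)=0$, for all $U\in\mathcal U$.

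By Lemma \ref{lem_facts}(3) and (4), there is a matrix $\mathbf U$ with columns in $\mathcal U$ that is invertible near $e_3$. Set $\Theta:=(T\mathbf U)\mathbf U^{-1}$. This matrix is continuous, it equals $I$ for $|y|>1$, and $TU=\Theta U$ near $e_3$ for all $U\in\mathcal U$. By Lemma \ref{lem_facts}(3), $\Theta$ maps all local $V_1$-solutions there to $V_2$-solutions. Undoing the Kelvin transform proves the claim.
\end{proof}

\section{Linearized monotonicity test}\label{sec_test}

\noindent
We can now prove the main theorem. Write $\bar\mu:=\mu-\mu_0$, so that $D_\mu=\osupp(\bar\mu)$. We use the following two conditions:
\begin{gather}
\text{every }p\in\p D_\mu\text{ has a neighbourhood in which }\bar\mu\ge0\text{ a.e. or }\bar\mu\le0\text{ a.e.},\label{eq_sign}\\
\limsup_{r\to0}\,r^{-5}\int_{B(p,r)}|\bar\mu|\,dx=\infty\quad\text{for every }p\in\p D_\mu.\label{eq_thick}
\end{gather}
The sign in \eqref{eq_sign} may depend on $p$. For a jump across a Lipschitz boundary the integral in \eqref{eq_thick} is of order $r^3$, so that the condition holds with room to spare. Both conditions are void when $\mu=\mu_0$.

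\begin{thm}\label{thm_main}
Let $(\lambda,\mu,\rho)$ be a medium that satisfies \eqref{eq_sign}, and let $(\lambda^\flat,\mu_0,\rho^\flat)$ be a reference medium. Assume either \eqref{eq_thick} or that $\rho=\rho^\flat=\rho_0$. For every non-empty open $\Gamma_N\subset\p\Omega$ and every admissible $K$, the following are equivalent.
\begin{enumerate}
\item There is an $\alpha>0$ for which, as quadratic forms on $L^2(\Gamma_N)^3$,
$$
\alpha\Lambda'_\flat[\chi_K,\chi_K,-\chi_K]\le\Lambda-\Lambda_\flat\le-\alpha\Lambda'_\flat[\chi_K,\chi_K,-\chi_K].
$$
\item $\lambda=\lambda^\flat$, $\mu=\mu_0$ and $\rho=\rho^\flat$ almost everywhere in $\Omega\setminus K$.
\end{enumerate}
\end{thm}

\begin{proof}
If (2) holds, then $|\bar\B(u,v)|\lesssim|u|_K|v|_K$. The second identity in \eqref{eq_identities} gives $|Sg|_K\lesssim|S_\flat g|_K$. The first one and \eqref{eq_frechet} then give (1).

Now assume (1). Consider the points of $\Omega\setminus K$ near which the two media agree almost everywhere. Let $E$ be the component of this open set that is adjacent to $\p\Omega$. Put $Z:=\Omega\setminus E$, which is compact, and write $\|v\|_A^2:=\int_A|\nabla v|^2+|v|^2\,dx$.

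We have to show that $E=\Omega\setminus K$. If not, then $\p E$ meets the connected set $\Omega\setminus K$. Take a point of $E$ close to such a boundary point, and the largest ball about it in $E$. This gives an open ball $E_0\subset E$ and a point $p\in\p E_0\cap(Z\setminus K)$. After shrinking $E_0$ we have $\overline E_0\cap Z=\{p\}$. We will show that both $p\notin D_\mu$ and $p\in D_\mu$ are impossible.

\medskip\noindent\textit{Step 1. Interior sources.} Let $\mathcal F\subset\mathcal V^*$ consist of the functionals with compact support in $E$. We claim that
\begin{equation}\label{eq_interior}
|\bar\B(SF,S_\flat F')|\le\alpha|S_\flat F|_K|S_\flat F'|_K,\qquad F,F'\in\mathcal F.
\end{equation}
For boundary loads in place of $F$ and $F'$, this follows from (1) by polarization. By \eqref{eq_identities} it is then enough to approximate $S_\flat F$ by solutions $S_\flat g$ in the seminorm $\|\cdot\|_Z$. Let $\ell$ be a functional that is continuous in this seminorm and vanishes on all $S_\flat g$. Then $z:=S_\flat\ell$ solves the homogeneous equation in $E$, with zero trace and zero traction on $\Gamma_N$. Its extension by zero is a solution across $\Gamma_N$, so $z=0$ in $E$ by unique continuation. Thus $\ell(S_\flat F)=F(z)=0$, and the Hahn--Banach theorem proves the claim.

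By \eqref{eq_interior} and the Riesz theorem, $\bar\B(SF,\cdot)$ agrees on $S_\flat\mathcal F$ with a functional $\ell_F\in\mathcal V^*$ that is linear in $F$ and satisfies $|\ell_F(v)|\lesssim\|F\|_{\mathcal V^*}|v|_K$. Put
$$
\tilde SF:=SF+S_\flat\big(\bar\B(SF,\cdot)-\ell_F\big).
$$
Every $F'\in\mathcal F$ annihilates the second term. Hence
\begin{equation}\label{eq_tildeS}
\tilde SF=SF\ \text{ in }E,\qquad\B_\flat(\tilde SF,\cdot)=F\ \text{ in }\Omega\setminus K,\qquad\|\tilde SF\|_{H^1}\lesssim\|F\|_{\mathcal V^*}.
\end{equation}

\noindent\textit{Step 2. The case $p\notin D_\mu$.} Let $V_1$ and $V_2$ be the potentials \eqref{eq_dirac} of the medium and of the reference medium. Choose $B=B(p,r)\Subset\Omega\setminus(K\cup D_\mu)$, with $r$ smaller than the radius of $E_0$ and $r\|V_j\|_{L^\infty}\le\kappa$. We verify the hypothesis of Proposition \ref{prop_local}.

Let first $u$ solve the Navier equation of the medium in $B$, with $\|u\|_{L^2(B)}=1$. Fix a ball $O_0\Subset E_0\cap\{r/2<|x-p|<r\}$, and $\chi\in C_0^\infty(B)$ equal to one near $\overline{B(p,r/2)}$. For $f\in L^2(B(p,r/2))^3$ we have
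$$
(f,u)=\B(Sf,\chi u)-\B(\chi Sf,u),
$$
and only terms that contain $\nabla\chi$ remain on the right. We propagate smallness for $Sf$ in the annulus $r/2<|x-p|<r$ and use Young's inequality. This gives an $N$ such that for all $\eps>0$,
$$
|(f,u)|\le C\|Sf\|_{L^2(O_0)}^\vartheta\|f\|_{L^2}^{1-\vartheta}\le\eps\|f\|_{L^2}+C\eps^{-N}\|Sf\|_{L^2(O_0)}.
$$
Since $(f,SF)=(Sf,F)$, the Hahn--Banach separation theorem gives $F_j\in L^2(O_0)^3$, $j\ge1$, with
$$
\|SF_j-u\|_{L^2(B(p,r/2))}\le2^{-j},\qquad\|F_j\|_{L^2}\lesssim2^{Nj}.
$$
Set $F_0=0$ and $v_j:=\tilde S(F_j-F_{j-1})$. By \eqref{eq_tildeS}, $v_j$ solves the reference equation in $B(p,r/2)$. Its $L^2$-norm is $O(2^{Nj})$ there, and $O(2^{-j})$ in $E_0\cap B(p,r/2)$. Each $B(p,2^{-i}r)$ contains a ball of comparable size in $E_0$. Applying Lemma \ref{lem_facts}(1) at $n$ successive scales, we get
$$
\|v_j\|_{L^2(B(p,2r'))}\lesssim2^{-j}\,2^{(N+1)(1-\vartheta)^nj},\qquad r':=2^{-n-2}r,
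$$
with $\vartheta$ independent of $n$. Fix $n$ so large that this is summable. Then $T_0u:=\sum v_j$ solves the reference equation in $B(p,2r')$ and equals $u$ in $E_0\cap B(p,2r')$. These properties determine $T_0u$ by unique continuation, so $T_0$ is a bounded linear map.

Let $B':=B(p,r')$, and shrink $E_0$ so that $E_0\subset B'$ and still $p\in\p E_0$. Let $E_1\subset E_0$ be a closed ball, and let $U\in\Sol_{V_1}(B\setminus E_1)$ be given by $h$ and $u$ as in \eqref{eq_lift}. Choose $\zeta\in C_0^\infty(E_0)$ equal to one near $E_1$. Then $(1-\zeta)u$ solves the equation of the medium in $B$ with a source $F\in\mathcal F$ supported in $\supp\nabla\zeta$. Put
$$
\tilde u:=T_0\big((1-\zeta)u-SF\big)+\tilde SF+\zeta u.
$$
In $E_0\setminus E_1$ this equals $u$, and there the two media agree. Outside $\supp\zeta$ each term solves the reference equation. Thus $\tilde u$ solves the reference equation in $B(p,2r')\setminus E_1$. Define $TU$ by \eqref{eq_lift} with $h$, $\tilde u$ and $\lambda^\flat$. Then $TU=U$ in $E_0\setminus E_1$, and $T$ is bounded into $\Sol_{V_2}(B'\setminus E_1)$ by interior estimates.

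Proposition \ref{prop_local} and Lemma \ref{lem_gauge} now give $V_1=V_2$ near $p$. So the media agree near $p$, and $p\in E$. This is a contradiction.

\medskip\noindent\textit{Step 3. The case $p\in D_\mu$.} Now $p\in\p D_\mu\subset\supp\bar\mu$. We construct a sequence of solutions $v=S_\flat F$, $F\in\mathcal F$, and of fields $v_0$ that are smooth and divergence free near $Z$, such that for every neighbourhood $W$ of $p$
\begin{equation}\label{eq_conc}
\|v-v_0\|_Z^2+\|v_0\|_{Z\setminus W}^2+\int_Z|\rho-\rho^\flat||v_0|^2\,dx=o(\mathcal I),\qquad\mathcal I:=\int_Z|\bar\mu||\hat\nabla v_0|^2\,dx.
\end{equation}

Assume first \eqref{eq_thick}. Let $x_r\in E_0$ be the point at distance $r$ from $p$ on the inner normal, and let $v_0:=\nabla|x-x_r|^{-1}$. Then $|\hat\nabla v_0|^2=6|x-x_r|^{-6}$, so $r\mathcal I\to\infty$ along a sequence $r\to0$. Take $\chi_r\in C_0^\infty(\Omega\setminus\{x_r\})$ equal to one near $Z$, with $0\le\chi_r\le1$, and set
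$$
v:=\chi_rv_0+S_\flat(\omega^2\rho^\flat\chi_rv_0).
$$
As $v_0$ is harmonic and divergence free, $F:=\B_\flat(v,\cdot)$ is supported in $\supp\nabla\chi_r\subset E$. The fields $v_0$ are bounded in $L^{6/5}(\Omega)^3\subset\mathcal V^*$. The first two terms in \eqref{eq_conc} are therefore bounded. The third is $O(1/r)$, so \eqref{eq_conc} holds.

Assume next that $\rho=\rho^\flat=\rho_0$. Write $E_0=B(x_0,d)$ and $x=x_0+s\theta$. Let $v_0:=f_l(s)X(\theta)$, where $X=\theta\times\nabla Y$, with $Y\in\mathcal H_l$, is normalized in $L^2(\mathbb S^2)^3$. Here $f_l$ is the multiple of the spherical Bessel function $y_l(|\omega|\sqrt{\rho_0/\mu_0}\,s)$ for which
$$
f_l(s)=s^{-l-1}(1+o(1)),\qquad f_l'(s)=-(l+1)s^{-l-2}(1+o(1)),
$$
locally uniformly as $l\to\infty$. Away from $x_0$ the field $v_0$ is divergence free and solves $\mu_0\Delta v_0+\omega^2\rho_0v_0=0$, so it solves the reference equation. We take $v:=\chi v_0$, with $\chi\in C_0^\infty(\Omega\setminus\{x_0\})$ equal to one near $Z$. We have $2(\hat\nabla v_0)\theta=(f_l'-f_l/s)X$. The sum of $|X(\theta)|^2$ over an orthonormal basis of such fields is constant, by rotation invariance. For one of the basis elements, and every $\eps>0$, we thus have
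$$
\mathcal I\gtrsim\int|\bar\mu||x-x_0|^{-2l}\,dx\ge c_\eps(d+\eps)^{-2l}.
$$
On $Z\setminus W$ we have $|x-x_0|\ge d+2\eps$ for some $\eps>0$, so $\|v_0\|_{Z\setminus W}^2\lesssim l^2(d+2\eps)^{-2l}$. The other terms in \eqref{eq_conc} vanish, and \eqref{eq_conc} holds again.

In both cases we normalize so that $\mathcal I=1$. By \eqref{eq_conc} and $\nabla\cdot v_0=0$, we have $|v|_K\to0$ and
$$
\bar\B(v,\phi)=\int_Z2\bar\mu\hat\nabla v_0:\hat\nabla\phi\,dx+o(1)\|\phi\|_{H^1},\qquad\bar\B(v,v)=\int_Z2\bar\mu|\hat\nabla v_0|^2\,dx+o(1).
$$
The fields $\bar\mu\hat\nabla v_0$ are bounded in $L^2$ and concentrate at $p$, so they tend weakly to zero. Hence $w:=SF-v=-S\bar\B(v,\cdot)$ tends to zero weakly in $H^1$ and strongly in $L^2$. It follows that
$$
\bar\B(SF,v)=\bar\B(v,v)-\B(w,w),\qquad\B(w,w)\ge\int_\Omega2\mu|\hat\nabla w|^2\,dx-o(1).
$$
If $\bar\mu\le0$ near $p$, this gives $\bar\B(SF,v)\le-2+o(1)$. If $\bar\mu\ge0$ near $p$, we complete a square to get
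$$
\B(w,w)=-2\bar\B(v,w)-\B(w,w)\le\int_Z\frac{2\bar\mu^2}{\mu}|\hat\nabla v_0|^2\,dx+o(1),
$$
and thus
$$
\bar\B(SF,v)\ge\int_Z\frac{2\mu_0\bar\mu}{\mu}|\hat\nabla v_0|^2\,dx-o(1)\ge\frac{2\mu_0}{\|\mu\|_{L^\infty}}-o(1).
$$
Both cases contradict \eqref{eq_interior}, by which $|\bar\B(SF,v)|\le\alpha|v|_K^2\to0$. This completes the proof.
\end{proof}

\subsection{Reconstructing $\osupp(D)$ from $\Lambda$}
With the constant background as the reference medium, statement (2) of Theorem \ref{thm_main} says that $\osupp(D)\subset K$. A single linearization therefore finds $\osupp(D)$, however $\lambda-\lambda_0$ and $\rho-\rho_0$ oscillate.

\begin{cor}
Assume \eqref{eq_sign}, and either \eqref{eq_thick} or $\rho=\rho_0$. Assume that $\omega$ is not a resonance frequency for $(\lambda_0,\mu_0,\rho_0)$, and take this triple as the reference medium. Then $\osupp(D)$ is the smallest admissible $K$ for which \eqref{eq_test} holds with some $\alpha>0$.
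\end{cor}

\subsection{Reconstructing $\osupp(\mu-\mu_0)$, $\lambda$ and $\rho$ from $\Lambda$}
We say that $(K,\lambda^\flat,\rho^\flat)$ \emph{passes} if $K$ is admissible, $(\lambda^\flat,\mu_0,\rho^\flat)$ is a reference medium, and \eqref{eq_test} holds for some $\alpha>0$. This depends on the unknown medium only through $\Lambda$.

\begin{cor}\label{cor_sep}
Assume \eqref{eq_sign} and \eqref{eq_thick}. Then
$$
\osupp(\mu-\mu_0)=\bigcap\big\{K:(K,\lambda^\flat,\rho^\flat)\text{ passes for some }\lambda^\flat,\rho^\flat\big\},
$$
and every triple that passes has $\lambda^\flat=\lambda$ and $\rho^\flat=\rho$ in $\Omega\setminus K$. In particular, two such media with the same $\Lambda$ have the same set $D_\mu$, and the same $\lambda$ and $\rho$ in $\Omega\setminus D_\mu$.
\end{cor}

\begin{proof}
By Theorem \ref{thm_main}, it only remains to find for each $x\in\Omega\setminus D_\mu$ a triple that passes and has $x\notin K$. Let $K$ be the union of $D_\mu$ and a small closed ball in $\Omega\setminus(D_\mu\cup\{x\})$. Take $\lambda^\flat=\lambda$ and $\rho^\flat=\rho+t\chi_K$. This triple passes as soon as $\omega$ is not a resonance frequency for it.

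Suppose that there were null solutions $u_t$, normalized in $L^2$, for a sequence $t\downarrow0$. A subsequence converges in $L^2$ to a null solution $u_0\neq0$ for $t=0$. Testing the two equations against each other gives $\int_Ku_t\cdot u_0\,dx=0$, so $u_0=0$ in $K$. The reference medium has constant shear modulus, so this contradicts unique continuation.
\end{proof}

\begin{rem}\label{rem_opaque}
The test in part (3) of \cite[Theorem 6.1]{EP24b} cannot see through a perturbed density. For the media considered there, the proof of part (1) of that theorem gives
$$
((\Lambda_0-\Lambda)g,g)\ge c\int_\Omega(\rho_0-\rho)|u_0|^2\,dx
$$
on a subspace of finite codimension, where $\Lambda_0$ and $u_0$ belong to the constant background. Let $B$ be a ball compactly contained in the interior of the density inclusion. By interior estimates the right hand side dominates $\|\hat\nabla u_0\|^2_{L^2(B)}$. For small $\alpha_2$, the operator $\Lambda_0+\Lambda_0'[0,\alpha_2\chi_B,0]-\Lambda$ thus has only finitely many negative eigenvalues, even if $\mu=\mu_0$. That test would then accept $B$ as part of a shear inclusion, whereas Corollary \ref{cor_sep} returns the empty set.
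\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem_facts}]
(1) For small $r$, the restriction of $V$ to $B(y,4r)$ satisfies \eqref{eq_small}. Apply \eqref{eq_carleman} to $\chi U$, where $\chi$ is supported in $r/2<|x-y|<4r$ and equals one for $r\le|x-y|\le3r$. For all $\sigma\ge0$ we obtain
$$
\|U\|_{L^2(B(y,2r))}\lesssim4^\sigma\|U\|_{L^2(B(y,r))}+(2/3)^\sigma\|U\|_{L^2(B(y,4r))}.
$$
Optimizing in $\sigma$ gives a three balls inequality, and a chain of balls gives the claim. Interior estimates give the version with supremum norms.

(2) For $z\in H_0^1(B)^m$ we have $\|\nabla z\|_{L^2}=\|\D z\|_{L^2}$. The operator $\D+V^T$ is injective on this space, by unique continuation applied to the extension by zero. Compactness then gives $\|z\|_{H^1}\lesssim\|(\D+V^T)z\|_{L^2}$. The range is thus closed, and its orthogonal complement is $\Sol_V(B)$. This yields $z$, which vanishes outside $A$ by unique continuation.

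(3) Let $A'$ be a slightly larger closed ball. By (2), any $f\in L^2(A')^m$ that is orthogonal to $\Sol_V(B)$ is orthogonal to all solutions near $A'$. This gives approximation in $L^2(A')$, and hence uniform approximation on $A$.

(4) On the unit ball, solve $U=H+\Xi*(\eps V(y+\eps\,\cdot)U)$ by a Neumann series in the supremum norm, and scale back.
\end{proof}

\end{document}
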